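\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Holmes Hybrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherlock Holmes advised that ``when you have eliminated the impossible, whatever remains, however improbable, must be the truth''. We cannot yet compute how charmed-meson thresholds displace hybrid charmonium, but we can prove what they are unable to do. For coupled-channel Hamiltonians with physical thresholds and couplings that respect heavy-quark spin symmetry, I bound the masses of the $1^{-+}$ and $0^{-+}$ partners of $\psi(4230)$, to all orders in the couplings and in the threshold splittings. Suppose that $\psi(4230)$ is at least half hybrid, with the usual sign of bare spin splitting and negligible direct mixing with charmonium. The upper bounds are then 4260 and 4273 MeV, whatever the forces between the mesons. S-wave loops of any strength can lift the exotic at most $0.162\,(m_{D^*}-m_D)$ above the vector, and they turn the equal-spacing rule into an inequality. Decay widths are neglected in these statements.
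\end{abstract}

\maketitle

\section{Things that we have been told}

The vector once called $Y(4260)$ is now $\psi(4230)$, or $Y$ for short. Its mass $M_Y=4222\pm3$ MeV is 67 MeV below the $D\bar D_1(2420)$ threshold at 4289 MeV \cite{pdg}. Close \cite{close}, following Ref.~\cite{cp}, argued that it is a hybrid. His testable conclusion was that an exotic $1^{-+}$ and a $0^{-+}$ follow beneath it at equal intervals, and hence lie below that threshold. This came with the proviso that mixing and coupled channels are not responsible for the splittings. The same argument needs a strong coupling to $D\bar D_1$, so the proviso is serious. My purpose is to replace it with inequalities.

Without thresholds the pattern is well understood. It goes back to cavity QCD \cite{bcd}, and equal spacing holds at order $1/m_c$ in the Born--Oppenheimer effective theory \cite{blstv,soto}. Estimates of the interval lie between about 40 and 70 MeV \cite{soto,kn,qcl}. The latest Born--Oppenheimer survey still leaves the hybrids uncoupled to open charm \cite{bo26}.

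With thresholds much less is known. Loops shift all members of a multiplet equally if the mesons in the loop are degenerate \cite{bs}, and such theorems have been applied to hybrids \cite{ct}. Burns \cite{burns} extended them, for ordinary quarkonia, to first order in the spin splittings. Here the thresholds are spread over 180 MeV and the binding is 67 MeV, so that expansion has no small parameter. Kalashnikova and Nefediev \cite{kn} tabulated the S-wave couplings of the hybrid multiplet and warned that the degenerate limit fails for it. Partners of a molecular $Y$ have been calculated with particular forces \cite{dlz,al,peng}. I know of no earlier bounds that hold for arbitrary couplings and arbitrary mixtures of hybrid and molecule.

I use the following framework. States are either \emph{compact} (any number of hybrids and charmonia) or \emph{pairs} of charmed mesons. With $\vc s_1,\vc s_2$ the heavy spins,
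\be
H=h+U,\qquad U=\vc s_1\cdot\vc B_1+\vc s_2\cdot\vc B_2 .
\label{H}
\ee
Both terms conserve $J^{PC}$, and $h$ and $\vc B_i$ do not act on the heavy spins. Otherwise $h$ is arbitrary. It contains the kinetic energies, the couplings of compact states to pairs, and forces such as pion exchange and quark interchange.

The chromomagnetic term $U$ does not connect compact states to pairs. On compact states it is arbitrary. On pairs it gives the mesons their physical masses, as in Ref.~\cite{abb}: $\vc B_i=\kappa_i\vc j_i$, where $\vc j_i$ is the light angular momentum of meson $i$ and $\kappa_i(j_i+\frac12)$ is the splitting of its doublet.

The pairs consist of $(D,D^*)$ with either $(D_1,D_2)$, which I call the $\frac32$ family, or $(D_0,D_1')$, the $\frac12$ family. Charge conjugates are implied. The splittings are \cite{pdg}
\be
\delta=m_{D^*}-m_D=141~{\rm MeV},\qquad \epsilon=m_{D_2}-m_{D_1}=39~{\rm MeV},\qquad \delta'=m_{D_1'}-m_{D_0}.
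\ee
The last is poorly known (nominally 69 MeV), and I assume only $\delta/3\le\delta'\le\delta$. The strange families, with $(\delta,\epsilon,\delta')=(144,34,142)$ MeV, may be included too.

Put $\vc S=\vc s_1+\vc s_2$, $\vc K=\vc J-\vc S$ and $C=(-1)^SC'$. A $1^{--}$ state with $S=0$ is the heavy-spin singlet times a configuration $\phi$ of everything else, with $K=1$ and $C'=-1$. Call the space of these configurations $\cK$. It contains the lightest hybrid, and it contains pairs. The same $\phi$ coupled to $S=1$ gives $(0,1,2)^{-+}$. I write $|\phi;\alpha\rangle$, with $\alpha=V,X,P$ for $1^{--},1^{-+},0^{-+}$. In these states $\vc S\cdot\vc K=-n$, with $n=0,1,2$ respectively.

Now $2U=\vc S\cdot(\vc B_1+\vc B_2)+(\vc s_1-\vc s_2)\cdot(\vc B_1-\vc B_2)$, and the second term connects only singlet to triplet. For normalised $\phi$ the projection theorem therefore gives
\be
\langle\phi;\alpha|H|\phi;\alpha\rangle=\langle\phi|h-nb|\phi\rangle,\qquad b=\tfrac14(\vc B_1+\vc B_2)\cdot\vc K .
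\label{lande}
\ee
This is the familiar equal spacing. In the singlet $\langle(s_1-s_2)^k(s_1-s_2)^l\rangle$ is the unit matrix, so also
\be
\big\|U|\phi;V\rangle\big\|^2=\tfrac14\langle\phi|(\vc B_1-\vc B_2)^2|\phi\rangle .
\label{flip}
\ee

On pairs, both operators are limited by the meson masses. In the $\frac32$ family $\vc j_1\cdot\vc j_2\ge-\frac54$, so
\be
\tfrac14(\vc B_1-\vc B_2)^2\le\tfrac3{16}\delta^2+\tfrac5{16}\delta\epsilon+\tfrac{15}{64}\epsilon^2=(76.2~{\rm MeV})^2 ,
\label{sig}
\ee
with equality in the S wave. The strange value is $(75.4~{\rm MeV})^2$. In the $\frac12$ family parity requires even orbital angular momentum, so $K=1$ forces $\vc j_1\cdot\vc j_2=\frac14$. The same operator is then $(3\delta^2-2\delta\delta'+3\delta'^2)/16\le\delta^2/4$.

Next, $\vc K-\vc j_i$ has quantum number at most $j_i+1$, whence $\vc j_i\cdot\vc K\ge-j_i$. So $b\ge-(2\delta+3\epsilon)/16$ in the $\frac32$ family and $b\ge-(\delta+\delta')/8$ in the $\frac12$ family. For all these pairs in $\cK$, in all partial waves,
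\be
\tfrac14(\vc B_1-\vc B_2)^2\le\sigma^2,\qquad b\ge-\beta,\qquad \sigma=77~{\rm MeV},\quad\beta=36~{\rm MeV}.
\label{consts}
\ee

\section{Things that are impossible}

The first impossibility is that a largely hybrid vector should leave its partners far above it.

Let $\Psi$ be any normalised $1^{--}$ eigenstate of $H$, not necessarily the lowest, with eigenvalue $M_Y$. Let $Z>0$ be the probability of its compact $S=0$ component, the hybrid. Let $a$ be the mean of $b$ in that component, which is the bare hybrid interval. Let $q$ be the probability of its compact $S=1$ component, and $\mu$ the modulus of the matrix element of $U$ between these two components when normalised. Thus $\mu$ measures the direct hybrid--charmonium mixing of Ref.~\cite{os}. Mixing through meson loops is present even when $\mu=0$.

\emph{For $\alpha=X,P$ there is a normalised state, with compact probability at least $Z$, whose mean energy obeys}
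\be
\bar M_\alpha\le M_Y-na+\frac{1-Z}{2}\left[c+\sqrt{c^2+\frac{\sigma^2}{Z}}\right]+\mu\sqrt{\frac qZ},
\qquad c=n(a+\beta).
\label{main}
\ee
The bottom $M_\alpha$ of the spectrum in that channel obeys the same bound. For forces of finite range, there is therefore a discrete level whenever the right side is below the lowest threshold of the channel. At $Z=1$ the right side is $M_Y-na$, the prediction of Ref.~\cite{close}.

To prove this, split $\Psi=\Psi_0+\Psi_1$ into heavy-spin singlet and triplet. Write $\Psi_0=\sqrt p\,|\phi;V\rangle$ with $\phi$ normalised. The compact probability of $\phi$ is $t=Z/p$, and $Z\le t\le1$. The scalar product of $(H-M_Y)\Psi=0$ with $\Psi_0$ gives
\be
p\,\langle\phi|h|\phi\rangle=pM_Y-\langle\Psi_0|U|\Psi_1\rangle .
\label{proj}
\ee
Take $|\phi;\alpha\rangle$ as the trial state. By Eq.~(\ref{lande}) its mean energy is exactly
\be
\bar M_\alpha=M_Y-n\langle\phi|b|\phi\rangle-\langle\Psi_0|U|\Psi_1\rangle/p ,
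\ee
and the unknown $h$ has dropped out. Equation (\ref{consts}) gives $\langle\phi|b|\phi\rangle\ge at-\beta(1-t)$. Treating compact states and pairs separately, Eq.~(\ref{flip}) and the Schwarz inequality give
\be
|\langle\Psi_0|U|\Psi_1\rangle|\le\mu\sqrt{Zq}+\sigma\sqrt{(p-Z)(1-p)} .
\ee
Hence
\be
\bar M_\alpha-M_Y\le-na+c(1-t)+\sigma\sqrt{(1-t)(t-Z)/Z}+\mu\sqrt{q/Z}.
\label{tform}
\ee
Put $1-t=\frac12(1-Z)(1+\cos\theta)$. The two middle terms become $\frac12(1-Z)[c+c\cos\theta+\sigma Z^{-1/2}\sin\theta]$, and maximising over $\theta$ yields Eq.~(\ref{main}).

The form of the bound is optimal for the pseudoscalar. Keep one hybrid and the S-wave $\frac32$ family, and give $\sigma$ and $\beta$ their exact values for that case. Fix one radial wave function, and build $\phi$ with the maximising $t$. Then $U|\phi;V\rangle$ is a positive multiple of a unit vector $\chi$ with two nonzero components, which have $C'=+1$ and $K=1,2$. Let $h$ tend to infinity except on $\phi$ and these two configurations. Its three finite eigenvalues are the free diagonal entries of a real $3\times3$ matrix, and can be chosen to make $\sqrt p\,|\phi;V\rangle-\sqrt{1-p}\,\chi$ an eigenvector. The only pseudoscalar left is $|\phi;P\rangle$, and every step above becomes an equality.

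The second impossibility is that loops alone should lift the exotic far above the vector, however small $Z$ may be.

By a \emph{loop model} I mean Eq.~(\ref{H}) with three restrictions: the pairs are in S wave, the compact states belong to $\cK$, and $h$ differs from free motion only by an interaction $W$ acting within $\cK$. This covers the usual unquenching of any number of hybrids, with any form factors and strengths. It also allows any rescattering in the hybrid's own channel.

We need the weights $w_{\alpha k}$ of the physical channels $k$ in $|\phi;\alpha\rangle$. The projector on the lower member of a doublet is $(j-2\vc s\cdot\vc j)/(2j+1)$, and its mean is $(j+\frac n2\,\vc j\cdot\vc K)/(2j+1)$. In the $\frac32$ family $\vc j_1\cdot\vc K=-\frac12$ and $\vc j_2\cdot\vc K=\frac52$, so $D$ has probability $(2-n)/8$ and $D_1$ has $(6+5n)/16$. In the $\frac12$ family $\vc j_i\cdot\vc K=1$, so $D$ and $D_0$ each have $(1+n)/4$. An S-wave pair containing $D$ or $D_0$ has the spin of the other meson. These facts fix Table~\ref{weights}, which is the recoupling of Ref.~\cite{kn} in the heavy-quark basis.

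\begin{table}[h]
\caption{S-wave weights $w_{\alpha k}$, and the offset $\Delta_k$ of each threshold from the lowest in its family.}
\label{weights}
\begin{tabular}{c|ccc|cccc}
\hline
 & $D\bar D_1$ & $D^*\bar D_1$ & $D^*\bar D_2$ & $D\bar D_0$ & $D\bar D_1'$ & $D^*\bar D_0$ & $D^*\bar D_1'$\\
$\Delta_k$ & 0 & $\delta$ & $\delta+\epsilon$ & 0 & $\delta'$ & $\delta$ & $\delta+\delta'$\\
\hline
$V\ (1^{--})$ & 1/4 & 1/8 & 5/8 & 0 & 1/4 & 1/4 & 1/2\\
$X\ (1^{-+})$ & 1/8 & 9/16 & 5/16 & 0 & 1/2 & 1/2 & 0\\
$P\ (0^{-+})$ & 0 & 1 & 0 & 3/4 & 0 & 0 & 1/4\\
\hline
\end{tabular}
\end{table}

\emph{In any loop model, for all $0\le Z\le1$,}
\be
M_X\le M_Y-aZ+s(1-Z),\qquad s=\frac{\sqrt7-\sqrt3}{4\sqrt2}\,\delta\approx23~{\rm MeV},
\label{loop}
\ee
\emph{provided that $M_Y$ and the right side lie below the $J=1$ thresholds.} With several families, use the largest $\delta$.

The proof uses Feshbach's elimination \cite{feshbach} of everything outside $\cK$. Take $E$ below the thresholds of channel $\alpha$. For a given family and relative momentum, the free part of $H-E$ is a positive matrix $T={\rm diag}(x+\Delta_k)$. Here $x$ is the family's lowest threshold plus the kinetic energy, minus $E$. Let $u$ be the unit vector that belongs to $\cK$, and define
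\be
g_\alpha(x)=\langle u|T^{-1}|u\rangle=\sum_k\frac{w_{\alpha k}}{x+\Delta_k},\qquad f_\alpha=1/g_\alpha .
\ee
At fixed $\phi=\langle u|v\rangle$, the minimum of $\langle v|T|v\rangle$ is $f_\alpha|\phi|^2$. It is attained at $v=\phi f_\alpha T^{-1}u$, for which $\|v\|^2=f_\alpha'|\phi|^2$. So minimising $\langle H-E\rangle$ over the components outside $\cK$ leaves the quadratic form of
\be
F_\alpha(E)=\begin{pmatrix}h_c-nb-E&G^\dagger\\ G&f_\alpha(x)+W_p\end{pmatrix}.
\ee
The blocks refer to compact states and pairs in $\cK$. The compact part of $h$ is $h_c$, while $G$ and $W_p$ are the transition and rescattering parts of $W$. All three are independent of $\alpha$. We have $M_\alpha\ge E$ exactly when $F_\alpha(E)\ge0$. Each $f_\alpha$ is concave, since $f''=(2g'^2-gg'')/g^3\le0$ by the Schwarz inequality.

The key step is
\be
g_V(y+s)\le g_X(y).
\label{key}
\ee
For the $\frac12$ family it holds even with $s=0$, because passing from $V$ to $X$ moves weight to lower thresholds. For the $\frac32$ family first set $\epsilon=0$, so that $g=\sin^2\vartheta/x+\cos^2\vartheta/(x+\delta)$, with $\sin^2\vartheta_V=\frac14$ and $\sin^2\vartheta_X=\frac18$. The positive root of $g(x)=1/f$ is
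\be
2x=f-\delta+\sqrt{(f-\delta)^2+4f\delta\sin^2\vartheta}=f-\delta+\big|f-\delta e^{2i\vartheta}\big| .
\ee
At equal $f$ the triangle inequality gives $x_V-x_X\le\delta\sin(\vartheta_V-\vartheta_X)=s$. As $g_V$ decreases, this is Eq.~(\ref{key}). Restoring $\epsilon$ lowers its left and right sides by
\be
\frac58\,\frac{\epsilon}{(y+s+\delta)(y+s+\delta+\epsilon)}\qquad{\rm and}\qquad
\frac5{16}\,\frac{\epsilon}{(y+\delta)(y+\delta+\epsilon)}
\ee
respectively. The first is the larger because $(1+s/\delta)^2<2$, so Eq.~(\ref{key}) holds for every $\epsilon\ge0$.

Now let $\phi$ be the (unnormalised) component of $\Psi$ in $\cK$. The eigenvalue equation makes the pair components of $\Psi$ proportional to $T^{-1}u$, which is the minimising form. Hence $\langle\phi|F_V(M_Y)|\phi\rangle=0$, and the pair probability is $\int f_V'|\phi|^2=1-Z$, summed over families. For a shift $\omega$ in energy, Eq.~(\ref{key}) and concavity give
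\be
f_X(x-\omega)\le f_V(x+s-\omega)\le f_V(x)+(s-\omega)f_V'(x).
\ee
It follows that
\be
\langle\phi|F_X(M_Y+\omega)|\phi\rangle\le-(a+\omega)Z+(s-\omega)(1-Z).
\ee
The right side vanishes at $\omega=s(1-Z)-aZ$. There is then a $1^{-+}$ state of mean energy at most $M_Y+\omega$, which proves Eq.~(\ref{loop}).

No smaller $s$ works for all $\epsilon$. At $\epsilon=0$ the triangle inequality is saturated when $f=\delta\cos(\vartheta_V-\vartheta_X)/\cos(\vartheta_V+\vartheta_X)$, and a separable attraction of that strength on a thin momentum shell approaches the bound. Note also that $s$ does not accumulate as families are added, although the overall mass shift does.

If only $\frac32$ families are present there is a bound on the other side. Table~\ref{weights} gives the identity
\be
g_V-g_X=g_X-g_P=r(x)=\frac{(2\delta-5\epsilon)x+2\delta(\delta+\epsilon)}{16\,x(x+\delta)(x+\delta+\epsilon)} .
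\label{r}
\ee
Since $2\delta>5\epsilon$, the function $r$ is positive and decreasing for $x>0$. Thus $f_V\le f_X$, and the last argument runs with $V$ and $X$ exchanged and $s=0$. It gives
\be
M_X\ge M_V-a_XZ_X ,
\label{lower}
\ee
where $a_X$ and $Z_X$ refer to the lowest exotic. These thresholds can shrink the bare interval or reverse it, but they cannot enlarge it.

The third impossibility concerns equal spacing. \emph{Take a loop model, with either or both kinds of family, in which the rescattering is attractive or absent, $W_p\le0$. If $M_P\le M_V$ and both lie below their thresholds, then}
\be
M_V-M_X\le M_X-M_P .
\label{concave}
\ee

Write $W_p=-AA^\dagger$, and let $R=(G,A)$ be the row of these two operators. Both $F_\alpha(E)$ and
\be
N_\alpha(E)=L-R^\dagger g_\alpha(x)R,\qquad L={\rm diag}(h_c-nb-E,\ 1),
\ee
are Schur complements of $\left(\begin{smallmatrix}L&R^\dagger\\R&f_\alpha\end{smallmatrix}\right)$, with respect to its positive blocks $1$ and $f_\alpha$. So $N_\alpha(E)\ge0$ exactly when $F_\alpha(E)\ge0$. Put $E=\frac12(M_V+M_P)$ and $d=\frac12(M_V-M_P)\ge0$. I claim that
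\be
2g_X(x)\le g_V(x-d)+g_P(x+d).
\label{conv}
\ee
As $L$ is affine in $n$ and $E$, this gives $2N_X(E)\ge N_V(M_V)+N_P(M_P)\ge0$. Then $M_X\ge E$, which is Eq.~(\ref{concave}).

For the $\frac32$ family the right side of Eq.~(\ref{conv}) is $g_P(x-d)+g_P(x+d)+2r(x-d)$. This is at least $2g_P(x)+2r(x)=2g_X(x)$, because $g_P$ is convex and $r$ decreases. For the $\frac12$ family put $\Sigma=\delta+\delta'$ and group the right side as
\be
\left[\frac{1/2}{x+d}+\frac{1/4}{x-d+\delta}+\frac{1/4}{x-d+\delta'}\right]
+\left[\frac{1/4}{x+d}+\frac{1/4}{x+d+\Sigma}+\frac{1/2}{x-d+\Sigma}\right].
\ee
All denominators are positive. By Jensen's inequality the brackets are at least $1/(x+\frac14\Sigma)$ and $1/(x+\frac34\Sigma)$. Both $\delta$ and $\delta'$ lie between $\frac14\Sigma$ and $\frac34\Sigma$, and they sum to $\Sigma$. By convexity the total is therefore at least $1/(x+\delta)+1/(x+\delta')=2g_X(x)$, which completes the proof.

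Lastly, \emph{a pure S-wave molecule of the $\frac32$ family cannot imitate the hybrid ordering, for any $h$}. Its pseudoscalars all have the form $|\phi;P\rangle$, and $b=-\beta_0$ with $\beta_0=(2\delta-5\epsilon)/16\approx5$ MeV. Using the lowest pseudoscalar's $\phi$ in Eq.~(\ref{lande}) gives
\be
M_X\le M_P-\beta_0,\qquad M_V\le M_P-2\beta_0 .
\label{mol}
\ee
That a molecular $Y$ has no lighter pseudoscalar partner was pointed out in Ref.~\cite{cleven}; Eq.~(\ref{mol}) is a quantitative form of that remark. In a loop model with no compact states, Eqs.~(\ref{lower}) and (\ref{mol}) give $M_V\le M_X<M_P$. This is the hybrid pattern upside down, so the proviso of Ref.~\cite{close} was needed.

\section{Things that remain}

Table~\ref{bounds} evaluates the bounds. They decrease with $Z$, and also with $a$, as Eq.~(\ref{tform}) shows. The rows with $a=0$ therefore use only the sign of the bare interval, on which Refs.~\cite{bcd,soto,kn,qcl} agree.

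\begin{table}[h]
\caption{Upper bounds in MeV, rounded up, for $M_Y=4222$ MeV and $\mu=0$. The $D\bar D_1$ threshold is at 4289 MeV.}
\label{bounds}
\begin{tabular}{lc|cccc}
\hline
 & $a$ (MeV) & $Z=0$ & $Z=1/4$ & $Z=1/2$ & $Z=3/4$\\
\hline
$1^{-+}$, any $h$, Eq.~(\ref{main}) & 0 & -- & 4295 & 4260 & 4239\\
 & 40 & -- & 4275 & 4235 & 4207\\
$0^{-+}$, any $h$, Eq.~(\ref{main}) & 0 & -- & 4313 & 4273 & 4246\\
 & 40 & -- & 4281 & 4227 & 4184\\
$1^{-+}$, loop models, Eq.~(\ref{loop}) & 0 & 4246 & 4240 & 4234 & 4228\\
 & 40 & 4246 & 4230 & 4214 & 4198\\
\hline
\end{tabular}
\end{table}

A hybrid probability of $0.3$ is enough to put the exotic below $D\bar D_1$, and $0.2$ is enough if $a\ge40$ MeV. This includes the tensor force of pion exchange at any strength. Direct mixing adds $\mu\sqrt{q/Z}$ to Eq.~(\ref{main}); for illustration, $\mu=50$ MeV, $q=0.1$ and $Z=\frac12$ would add 22 MeV.

In loop models no assumption on $Z$ is needed. If loops pull the vector down from 4.4 GeV, as suggested in Ref.~\cite{kn}, they must bring the exotic with it. For a single hybrid with $0\le a\le70$ MeV coupled to $\frac32$ families, with $Y$ the lowest vector level, Eqs.~(\ref{loop}) and (\ref{lower}) confine the exotic to
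\be
4152~{\rm MeV}\le M(1^{-+})\le4246~{\rm MeV}.
\ee
For bottom, $m_{B^*}-m_B=45$ MeV gives $s\approx7$ MeV, so the corresponding window should be several times narrower.

These are theorems about Eq.~(\ref{H}), which is not all of QCD. It omits the direct $c\bar c$ spin--spin force, spin dependence in the couplings and reduced masses, and $D_1$--$D_1'$ mixing. If these are collected in a bounded operator $H'$, carrying it through Eqs.~(\ref{lande}) and (\ref{proj}) adds at most $(1+Z^{-1/2})\|H'\|$ to Eq.~(\ref{main}). I have not estimated $\|H'\|$.

I have also treated $Y$ and the charmed mesons as stable, which is crude for the broad $D_0$ and $D_1'$. The nominal $D\bar D_0$ threshold is near 4210 MeV, so with that family included most pseudoscalar entries in Table~\ref{bounds} constrain a mean energy and do not guarantee a discrete level. Nor need the partners be narrow, since hybrids can decay to $D^{(*)}\bar D^{(*)}$ \cite{bruschini,bb}.

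The statement about mean energies does extend to open channels. A $D^{(*)}\bar D^{(*)}$ pair in $\cK$ has odd orbital angular momentum $\ell$ and $C'=(-1)^{\ell+j}=-1$, so its total light spin is $j=0$. Then $b=0$ and $\frac14(\vc B_1-\vc B_2)^2=\frac34\delta^2$, and such pairs are covered by raising $\sigma$ to 125 MeV. Let $\Psi$ now be a wave packet of mean energy $M_Y$ and spread $\eta$. Equation (\ref{proj}) gains the term $\langle\Psi_0-p\Psi|(H-M_Y)\Psi\rangle$, of modulus at most $\eta\sqrt{p(1-p)}$. So Eq.~(\ref{main}) gains $\eta\sqrt{(1-Z)/Z}$. I have no comparable bound on the position of a complex pole.

Equation (\ref{concave}) is a target for the lattice. Ref.~\cite{hsc} finds the $0^{-+}$, $1^{-+}$ and $1^{--}$ hybrids at 4279, 4310 and 4411 MeV, with statistical errors of about 20 MeV each. The upper gap is the larger, though not significantly, and that vector is not below threshold. If the excess persists for bound levels, S-wave loops cannot be its cause.

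Nothing here shows that $Y$ is a hybrid, but the hypothesis has become harder to protect. Within the approximations stated, a pseudoscalar partner lighter than $Y$ would exclude a pure S-wave molecule of the $\frac32$ family. The absence of a $1^{-+}$ state below the $D\bar D_1$ threshold would exclude every loop model with $a\ge0$. Unless direct mixing is important, it would also limit the hybrid content of $Y$ to less than 30\%, and no choice of forces between the charmed mesons could restore it. A search for the exotic, in $B$ decays or recoiling against a photon or $J/\psi$ in $e^+e^-$ annihilation, should therefore cover masses up to 4.29 GeV.

\end{document}
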